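\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sG}{\mathscr G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}[1]{\widehat r_{\delta\ge #1}}
\newcommand{\rc}[1]{\widehat r_{\mathrm{col}\ge #1}}
\newcommand{\rHC}{\widehat r_{\mathrm{RHC}}}
\newcommand{\rPM}{\widehat r_{\mathrm{RPM}}}

\title{Rainbow perfect matchings and Hamilton cycles in the random geometric graph with no spare colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
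\maketitle

\begin{abstract}
Place $n$ independent uniform points in the unit cube of fixed dimension $d\ge2$, insert the edges between them from shortest to longest (in an $\ell_p$ norm, $1<p\le\infty$), and give each edge an independent uniform colour from a palette of size $q$. We prove that for every $q\ge n$, a.a.s.\ a rainbow Hamilton cycle appears at the first moment when the minimum degree is at least $2$ and $n$ different colours are present. For even $n$ and every $q\ge n/2$, a.a.s.\ a rainbow perfect matching appears at the first moment when no vertex is isolated and $n/2$ different colours are present. This answers a question of Bal, Bennett, P\'erez-Gim\'enez and Pra\l at, who needed $Kn$ colours for a large constant $K$. The cases $q=n$ and $q=n/2$ were conjectured by Frieze and P\'erez-Gim\'enez, who obtained Hamilton cycles with $n+o(n)$ colours.
\end{abstract}

\section{Introduction}\label{s:intro}

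Fix an integer $d\ge2$ and $1<p\le\infty$, and let $X_1,\ldots,X_n$ be independent uniform points of $[0,1]^d$. For $r\ge0$, the \emph{random geometric graph} $\sG(r)$ has these points as its vertices, and two of them are adjacent when their $\ell_p$ distance is at most $r$. As $r$ grows, the edges arrive one at a time, shortest first. The monograph~\cite{Pen03} is the standard reference for this process.

Write $\rd{k}$ for the least $r$ at which $\sG(r)$ has minimum degree at least $k$. Penrose~\cite{Pen99} proved that $\sG(\rd k)$ is a.a.s.\footnote{That is, with probability tending to $1$ as $n\to\infty$.}\ $k$-connected. After an approximate result of D\'\i az, Mitsche and P\'erez~\cite{DMP07}, it was shown in~\cite{BBKMW11,MPW11} that $\sG(\rd2)$ is a.a.s.\ Hamiltonian, and in~\cite{MPW11} that $\sG(\rd1)$ a.a.s.\ has a perfect matching when $n$ is even.

Now give each pair of points a colour from $[q]=\{1,\ldots,q\}$, uniformly and independently of everything else. A set of edges is \emph{rainbow} if no colour is repeated on it. For the binomial random graph, rainbow Hamilton cycles were studied by Cooper and Frieze~\cite{CF02}, Frieze and Loh~\cite{FL14}, and Ferber and Krivelevich~\cite{FK16}, who reached the Hamiltonicity threshold with $n+o(n)$ colours. With exactly $n$ colours, Bal and Frieze~\cite{BF16} found the order of the threshold. Spread measures give further results with no spare colours~\cite{BFM24,AHPT26}, but these lose at least a constant factor in the number of edges.

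For the geometric process, Bal, Bennett, P\'erez-Gim\'enez and Pra\l at~\cite{BBPP17} proved that if $q=\lceil Kn\rceil$ for a large constant $K=K(d)$, then a.a.s.\ $\sG(\rd2)$ has a rainbow Hamilton cycle and, for even $n$, $\sG(\rd1)$ has a rainbow perfect matching. Frieze and P\'erez-Gim\'enez~\cite{FP24} obtained the Hamilton cycle with $q=\lceil(1+\eta)n\rceil$ for every fixed $\eta>0$, which to our knowledge is the strongest earlier result. With fewer colours there is a second obstruction, since the graph may not yet show enough of them. It was asked in~\cite{BBPP17} whether, for every palette size, the minimum degree and the number of colours present are the only obstructions. In~\cite{FP24} this was conjectured for Hamilton cycles with $q=n$ and for perfect matchings with $q=n/2$.

We answer the question in the affirmative, and so prove these two conjectures in the cube. Let $\rc{t}$ be the least $r$ at which the edges of $\sG(r)$ carry at least $t$ different colours. Let $\rHC$ and $\rPM$ be the least $r$ at which $\sG(r)$ contains a rainbow Hamilton cycle and a rainbow perfect matching, respectively. Each of these is $\infty$ if there is no such $r$.

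\begin{thm}\label{thm:main}
Fix $d\ge2$ and $1<p\le\infty$. For every $q=q(n)\ge n$,
\[
\lim_{n\to\infty}\pr\Big(\rHC=\max\{\rd2,\ \rc{n}\}\Big)=1,
\]
and for every $q=q(n)\ge n/2$,
\[
\lim_{\substack{n\to\infty\\ n\ \mathrm{even}}}\pr\Big(\rPM=\max\{\rd1,\ \rc{n/2}\}\Big)=1 .
\]
\end{thm}

\begin{remark}
In both statements the inequality ``$\ge$'' always holds, and neither range of $q$ can be extended. When $q=n$ (respectively $q=n/2$), the proof also shows that a.a.s.\ there are at least $(c\log n)^q$ rainbow Hamilton cycles (respectively perfect matchings) at the hitting time, for a constant $c>0$.
\end{remark}

Which obstruction disappears last depends on the dimension. Let $\theta$ be the volume of the unit $\ell_p$ ball in $\mathbb R^d$.

\begin{cor}\label{cor:HC}
Let $q=n$. If $d\ge5$, then a.a.s.\ $\rHC=\rd2$. If $d\in\{2,3,4\}$, then a.a.s.\ $\rHC=\rc n$, and for every real $x$,
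\[
\lim_{n\to\infty}\pr\big(\theta n\,\rHC^{\,d}\le 2\log n+2x\big)=\exp(-e^{-x}).
\]
\end{cor}

\begin{cor}\label{cor:PM}
Let $n$ be even and $q=n/2$. If $d\ge3$, then a.a.s.\ $\rPM=\rd1$. In the Euclidean square $(d=p=2)$ both obstructions contribute, and for every real $x$,
\[
\lim_{\substack{n\to\infty\\ n\ \mathrm{even}}}\pr\big(\pi n\,\rPM^{\,2}\le \log n+x\big)=\exp\big(-\tfrac32e^{-x}\big).
\]
\end{cor}

When every colour must be used, the problem resembles Shamir's problem on perfect matchings in random hypergraphs. We take from Johansson, Kahn and Vu~\cite{JKV08} the principle of proving existence by counting, with an entropy bound that forces a large family of solutions to be evenly spread. From Kahn~\cite{Kahn23,Kahn22} we take two further ideas: exposing the elements of low degree first, and analysing one random deletion experiment in both directions of time. Le\'on and Liu~\cite{LL26} recently adapted Kahn's method to loose Hamilton cycles. These proofs follow the number of solutions as a complete hypergraph is thinned out. We instead stay in the final graph. We count cycles that are rainbow apart from $o(n)$ edges, and then repair those edges one at a time by local switchings, with a small loss in the count at each step. The key step, Lemma~\ref{lem:free}, says that if one colour is left unused by many partial solutions, then so is almost every colour.

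Section~\ref{sec:cells} recalls the tessellation of~\cite{BBPP17} and deals with the colours that appear too seldom. Section~\ref{sec:count} contains the counting estimates and Lemma~\ref{lem:free}. In Section~\ref{sec:repair} we carry out the repairs, which proves Theorem~\ref{thm:main} for small palettes. Section~\ref{sec:large} extends this to all palettes and derives the corollaries, and Section~\ref{sec:open} lists some open questions.

\section{Cells, blocks and rare colours}\label{sec:cells}

We prove both parts of Theorem~\ref{thm:main} together. A \emph{target} is a perfect matching if $\kappa=1$ (in which case $n$ is even), and a Hamilton cycle if $\kappa=2$. Subgraphs are identified with their edge sets, so a target has $t=\kappa n/2$ edges. Put
\[
\rho=\max\{\rd\kappa,\ \rc t\}.
\]
We must show that a.a.s.\ $\sG(\rho)$ contains a rainbow target. Until Section~\ref{sec:large} we assume that
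\begin{equation}\label{eq:q}
t\le q\le t+\lceil n^{0.6}\rceil .
\end{equation}
Throughout, $n$ is large, and implicit constants may depend on $d$, $p$ and the constant $\eps$ below. Let
\[
\ell=\big\lceil n/(\log n)^{1/20}\big\rceil .
\]
We often use the following consequence of $\sum_{i\le k}\binom Ni\le(eN/k)^k$:
\begin{equation}\label{eq:small}
\text{a set of size $O(n\log n)$ has at most $e^{O(\ell\log\log n)}=e^{o(n)}$ subsets of size $O(\ell)$.}
\end{equation}

\subsection{The tessellation}

Let $\omega\to\infty$ slowly, and define $r_0$ and $r_1\sim r_0$ by
\begin{align*}
\theta nr_0^d&=(2^{d-1}/d)\log n+2^{d-2}(3-d-2/d)\log\log n-\omega,\\
\theta nr_1^d&=(2^{d-1}/d)\log n+2^{d-2}(4-d-2/d)\log\log n+\omega.
\end{align*}
Let $\eps>0$ be a constant that is small in terms of $d$. As in~\cite[Section~2]{BBPP17}, divide $[0,1]^d$ into $O(n/\log n)$ equal cubic \emph{cells} of side $s$, where $s^d\sim\eps\log n/n$. Two cells are \emph{adjacent} if their distance is at most $r_0-2ds$. Points in the same cell or in adjacent cells are within distance $r_0$. Each cell is adjacent to at most $C_d/\eps$ others, where $C_d$ depends only on $d$.

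Among the cells with at least $\eps^3\log n$ points, take the largest connected set under adjacency, and call its members \emph{good}. Any other cell is \emph{bad} if it is adjacent to a good cell, and \emph{ugly} if not. The next lemma lists the geometric facts that we quote.

\begin{lem}[\cite{Pen03,BBPP17}]\label{lem:geom}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(G1)] $r_0\le\rd1\le\rd2\le r_1$.
\item[(G2)] Every cell has at most $\log n$ points, and there are at most $n^{1-\eps/2}$ bad cells.
\item[(G3)] $\sG(\rd\kappa)$ has a subgraph $F_0$ whose vertex set $U$ has size at most $n^{0.1}$, contains all points of ugly cells, and contains at most two points of each other cell. If $\kappa=1$, then $F_0$ is a perfect matching of $U$. If $\kappa=2$, then $F_0$ is a union of vertex-disjoint paths whose ends lie in non-ugly cells.
\end{enumerate}
\end{lem}

Here (G1) is from~\cite[Theorem~8.4]{Pen03}, and (G2) is from Lemmas~5 and~10 of~\cite{BBPP17}. The paths in (G3) are those of Lemma~13 of that paper. The matching consists of alternate edges of the paths in its Lemma~14, which have even order. The bound on $|U|$ holds because there are only $n^{O(\eps^{1/d})}$ ugly cells (Lemma~10 there), and every point of $U$ is within distance $O(r_0)$ of one of them.

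If $nr^d=\Theta(\log n)$, the number of edges of $\sG(r)$ has mean $(1+O(r))\theta n^2r^d/2$ and variance $O(n\log^2n)$. Hence a.a.s.
\begin{equation}\label{eq:edges}
|\sG(r)|=\theta n^2r^d/2+o(n).
\end{equation}
Put $\sG^+=\sG(3r_0)$. From now on we fix the points and $F_0$, and assume (G1)--(G3), together with \eqref{eq:edges} for $r=r_0$ and $r=3r_0$. Only the colours remain random. We have
\[
|\sG(r_0)|\ge(\tfrac12-o(1))\,n\log n,\qquad |\sG^+|\ge4n\log n,
\]
and $\sG^+$ has maximum degree $O(\log n)$ by (G2).

\begin{defn}
For a non-ugly cell $C$, let $V_C$ be the set of its points outside $U$. Call $C$ \emph{large} if $|V_C|\ge\eps^5\log n$; in particular, good cells are large. For each large $C$, split $V_C$ as evenly as possible into $24$ \emph{blocks}. In each block $B$ we define a set of \emph{arcs}.
\begin{itemize}
\item If $\kappa=1$, put $m_B=\lfloor|B|/2\rfloor$, fix disjoint sets $B',B''\subseteq B$ of size $m_B$, and take all arcs from $B'$ to $B''$.
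\item If $\kappa=2$, put $m_B=|B|-1$ and take all ordered pairs of distinct points of $B$.
\end{itemize}
Let $E_1\subseteq\sG(r_0)$ be the set of edges underlying the arcs. A \emph{fragment} is a subset of $E_1$ that is a matching (if $\kappa=1$) or a union of vertex-disjoint paths (if $\kappa=2$).
\end{defn}

Let $\cT$ be the set of tails of arcs. Each $x\in\cT$ is the tail of $m_x=m_B$ arcs, where $B$ is its block, and $\Omega(\log n)\le m_x\le\log n$. By (G2) and (G3), both $|\cT|$ and $\sum_Bm_B$ lie between $t-O(n/\log n)$ and $t$. Fix a constant $0<\beta<1/2$ such that
\[
\beta q\log n\le|E_1|\le n\log n .
\]
A colouring of a subset of $E_1$ is \emph{tame} if no three edges at one vertex have the same colour.

\subsection{Rare colours}

Let $\sigma=\beta/2$. Choose a constant $0<\mu<\beta$ such that $\mu\log(e\lambda/\mu)<\min\{\sigma,0.01\}$ for both $\lambda=\beta$ and $\lambda=1/\kappa$, and put $b=\lceil\mu\log n\rceil$.

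\begin{defn}
A colour is \emph{rare} if it appears on fewer than $b$ edges of $E_1$, and \emph{very rare} if it appears on fewer than $b$ edges of $\sG(r_0)$. An edge of $\sG^+$ is rare (very rare) if its colour is.
\end{defn}

\begin{lem}\label{lem:colours}
Let $R=\lceil2/\sigma\rceil$. A.a.s.\ the following hold.
\begin{enumerate}
\item[(C1)] Every colour appears on at least one and at most $O(\log n)$ edges of $\sG^+$. The graph $F_0$ is rainbow, and the colouring of $E_1$ is tame.
\item[(C2)] There are at most $n^{1-\sigma/2}$ rare edges, and at most $R$ of them have an end in any one cell.
\item[(C3)] There are at most $n^{0.52}$ very rare edges. None of them meets $U$, and each component of the graph they form has at most $\kappa$ edges.
\item[(C4)] Every colour that is not very rare appears on at most two edges of $\sG(r_0)$ that meet $U$ or meet a very rare edge.
\end{enumerate}
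\end{lem}

\begin{proof}
The first part of (C1) follows from Chernoff's bound. The other two parts fail with probability $O(n^{0.2}/q)$ and $O(n\log^3n/q^2)$.

Next, for constant $k$ and any $k$ given edges of $\sG^+$, we claim that
\begin{equation}\label{eq:joint}
\pr(\text{all are rare})=O(n^{-\sigma k}),\qquad
\pr(\text{all are very rare})=O(n^{-(1/\kappa-0.01)k}).
\end{equation}
The $k$ edges show exactly $j$ colours with probability $O(n^{j-k})$. Given these colours, the number of other edges of $E_1$ that carry one of them is binomial, with mean at least $(\lambda-o(1))j\log n$ for $\lambda=\beta$. The same holds for $\sG(r_0)$ with $\lambda=1/\kappa$. Such a variable is less than $jb$ with probability at most $n^{-j(\lambda-\mu\log(e\lambda/\mu)-o(1))}$. Summing over $j$ gives \eqref{eq:joint}.

Now (C2) and (C3) follow from Markov's inequality. The expected number of rare edges is $O(n^{1-\sigma}\log n)$, and the expected number of $R$-sets of rare edges meeting a common cell is at most $n^{1-\sigma R+o(1)}=o(1)$. The expected number of very rare edges is at most $n^{0.51+o(1)}$, and the expected number of them meeting $U$ is at most $n^{0.1-0.49+o(1)}$. The expected number of connected sets of $\kappa+1$ very rare edges is at most $n^{1-(\kappa+1)(1/\kappa-0.01)+o(1)}=o(1)$.

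For (C4), expose the size of each colour class in $\sG(r_0)$, and the very rare edges with their colours. We may assume that the class sizes are $O(\log n)$ and that (C3) holds. The remaining $\Theta(n\log n)$ edges of $\sG(r_0)$ are coloured uniformly subject to the class sizes, and at most $n^{0.53}$ of them meet $U$ or a very rare edge. A given colour appears on three of these with probability $O((n^{0.53}/n)^3)=o(1/n)$.
\end{proof}

We cover the rare colours in advance. For this we use Haxell's theorem~\cite{Hax01}: if the vertices of a graph with maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

\begin{lem}\label{lem:forced}
If (C1)--(C4) hold, then $\rho\le3r_0$, and $\sG(\rho)$ has a rainbow subgraph $F\supseteq F_0$ with the following properties.
\begin{enumerate}
\item[(i)] All edges of $F\setminus F_0$ are rare, and every rare colour present in $\sG(\rho)$ appears on $F$.
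\item[(ii)] If $\kappa=1$, then $F$ is a matching. If $\kappa=2$, then $F$ is a union of vertex-disjoint paths whose ends lie in non-ugly cells.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on $\rho$ follows from (G1) and (C1). Start with $F_0$, and add one edge of $\sG(\rho)$ of each very rare colour present there. By (C3), the added edges avoid $U$ and form vertex-disjoint paths with at most $\kappa$ edges each.

Each rare colour that is not very rare has, by (C4), at least $b-2$ edges in $\sG(r_0)$ that avoid $U$ and all very rare edges. By (C2), a rare edge meets at most $2R$ other rare edges. So Haxell's theorem gives pairwise disjoint edges of this kind, one for each such colour that does not appear on $F_0$. Add these as well.
\end{proof}

By (G3), (C2) and (i), $F$ has $O(n^{1-\sigma/2})$ edges and covers $O(1)$ points of each non-ugly cell.

\subsection{The first exposure}\label{ssec:expose}

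Expose the number of edges of each colour in $E_1$, the rare edges together with their colours, and the colours on $F_0$. Call the outcome \emph{typical} if every colour appears in $\sG^+$, (C2) holds, and a graph $F$ as in Lemma~\ref{lem:forced} exists. Since every colour that is not rare already appears in $\sG(r_0)$, the exposed information decides whether the outcome is typical, and in that case it determines $\rho$. The outcome is a.a.s.\ typical. For a typical outcome, choose $F$ by a fixed rule from the exposed information.

Let $Q$ be the set of colours that are not rare, and let $E$ be the set of edges of $E_1$ that are not rare. For a typical outcome, $|Q|=(1+o(1))t$ and $|E|=(1-o(1))|E_1|$. An edge of $\sG^+$ is \emph{fresh} if it is not rare and does not lie in $E_1\cup F_0$. Conditionally on the first exposure:
\begin{itemize}
\item the colouring $\chi\colon E\to Q$ is uniform among the colourings with prescribed class sizes, all of which are at least $b$;
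\item the colours of the fresh edges are uniform in $Q$, and independent of each other and of $\chi$.
\end{itemize}

\section{Counting rainbow fragments}\label{sec:count}

Define
\[
\Phi=\prod_{x\in\cT}\frac{m_x}{e^2}.
\]
We first show that, up to a factor $e^{o(n)}$, this is the number of rainbow fragments of nearly full size, and that forbidding a positive proportion of $E_1$ reduces that number exponentially. We then use this to free colours.

\subsection{The lower bound}

The next lemma concerns the unconditioned colouring. Counting the outcomes of a random greedy process in this way is a standard technique; see, for example,~\cite{Kwan}.

\begin{lem}\label{lem:lower}
A.a.s.\ there are at least $\Phi e^{-o(n)}$ rainbow fragments with at least $t-2\ell/3$ edges.
\end{lem}

\begin{proof}
Go through the blocks in a fixed order, making $m_B$ steps in block $B$, and let $N=\sum_Bm_B$. Each step joins a current vertex to one of its \emph{candidates}. If $\kappa=1$, the current vertex is the next point of $B'$ in a fixed order, and the candidates are the unmatched points of $B''$. If $\kappa=2$, we grow a path from a fixed point of $B$. The current vertex is then the last point of the path, and the candidates are the points of $B$ not on it. Thus the number $u_i$ of candidates at step $i$ is deterministic, and runs through $m_B,\ldots,1$ in block $B$.

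At each step, look at the colours of the edges from the current vertex to the candidates. These have not been seen before. Such an edge is \emph{available} if no previously kept edge has its colour. If there is an available edge, choose one uniformly and \emph{keep} it. Otherwise choose the first candidate and do not keep the edge. The kept edges form a rainbow fragment.

At step $i$, the edges are available independently, each with probability at least $f_i=(N-i+1)/q$. Put $\gamma=(\log n)^{-1/10}$, and call the step \emph{productive} if at least $(1-\gamma)u_if_i$ edges are available. All but $O(\gamma n)$ steps have $u_i\ge\gamma\log n$ and $f_i\ge\gamma$. By Chernoff's bound, each of those is unproductive with probability at most $\exp(-\frac12\gamma^4\log n)\le\gamma$. Call a run \emph{successful} if it has at most $\ell/2$ unproductive steps. As $\gamma n=o(\ell)$, the run is a.a.s.\ successful. Hence a.a.s.\ the colouring is such that the conditional probability of success is at least $1/2$.

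Fix such a colouring. Since $u_if_i\le\log n$, any one successful run has probability at most
\[
\frac{(1-\gamma)^{-N}(\log n)^{\ell/2}}{\prod_iu_if_i}
=\frac{e^{o(n)}}{\big(\prod_Bm_B!\big)\,N!/q^N}\le\frac{e^{o(n)}}{\Phi}.
\]
Here we used $m!\ge(m/e)^m$, $N\sim q$, and $\prod_B(m_B/e^2)^{m_B}=\Phi e^{-o(n)}$. So there are at least $\Phi e^{-o(n)}$ successful runs. Each keeps at least $N-\ell/2\ge t-2\ell/3$ edges. A run is determined by its kept edges and its at most $\ell/2$ other edges, so \eqref{eq:small} completes the proof.
\end{proof}

\subsection{The upper bound}

This bound is deterministic. The proof is Radhakrishnan's entropy argument~\cite{Rad97}, in the form used by Luria~\cite{Lur17} for hypergraphs with small codegrees.

\begin{lem}\label{lem:upper}
Let $\psi$ be a tame colouring of a subset of $E_1$ with colours from $[q]$, and let $S\subseteq E_1$. The number of rainbow fragments that consist of at least $t-4\ell$ coloured edges and avoid $S$ is at most
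\[
\Phi\exp\big(-|S|/\log n+o(n)\big),
\]
uniformly in $\psi$ and $S$.
\end{lem}

\begin{proof}
Every fragment can be oriented along arcs so that its tails are distinct and its heads are distinct. We count the oriented fragments. The sets $T$, $Y$ and $K$ of tails, heads and colours used each omit $O(\ell)$ elements from a fixed set of size at most $q$. By \eqref{eq:small}, we may fix all three at the cost of a factor $e^{o(n)}$. Let $M$ be uniform among the oriented fragments with these sets, and put $N=|T|$.

Call an arc \emph{relevant} if its tail is in $T$, its head is in $Y$, and its edge lies outside $S$ and has a colour in $K$. Let $d_x$ be the number of relevant arcs with tail $x$. Each $y\in Y$ and each $c\in K$ has an \emph{owner}, namely the tail of the arc of $M$ that uses it. A relevant arc is \emph{degenerate} if its tail, the owner of its head and the owner of its colour are not all distinct. Such an arc agrees with some arc of $M$ in two of tail, head and colour. Let $g_x=g_x(M)$ be the number of degenerate arcs with tail $x$. Tameness gives $\sum_xg_x\le5N$.

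Give the points of $T$ independent uniform labels in $[0,1]$, and reveal the arcs of $M$ in decreasing order of the labels of their tails. When $x$ is reached, its arc is one of the relevant arcs at $x$ whose head and colour have not yet been used. Given $M$, and given that $x$ has label $u$, a non-degenerate relevant arc at $x$ has this property with probability $u^2$. By the chain rule and Jensen's inequality, the entropy of $M$ is at most
\[
\sum_{x\in T}\ex\int_0^1\log(g_x+d_xu^2)\,du
\le\sum_{x\in T}(\log m_x-2)+N\int_0^1\log\Big(\alpha+\frac{\xi}{u^2}\Big)\,du,
\]
where $\alpha=\frac1N\sum_{x\in T}d_x/m_x\le1$ and $\xi=\frac1N\sum_{x\in T}\ex g_x/m_x=O(1/\log n)$.

The first sum on the right is at most $\log\Phi$. The last integrand is at most $\alpha-1+\xi^{1/2}$ for $u\ge\xi^{1/4}$, and at most $\log(2/u^2)$ otherwise, so the integral is at most $\alpha-1+o(1)$. Finally, each edge of $S$ makes some arc irrelevant, $m_x\le\log n$, and $|\cT\setminus T|=O(\ell)$. Hence $N(1-\alpha)\ge|S|/\log n-O(\ell)$, and the lemma follows.
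\end{proof}

\subsection{Freeing a colour}

In this subsection we condition on a typical outcome of the first exposure. All estimates are uniform over such outcomes.

\begin{defn}
A \emph{system} is a finite indexed family $(M_\iota,C_\iota)_{\iota\in I}$. Here each $M_\iota\subseteq E$ is a fragment with at least $t-3\ell$ edges, each $C_\iota$ is a subset of $Q$, and no set occurs as $M_\iota$ for more than $\exp(n/\log\log n)$ indices.

Given a colouring $\psi$ of a subset of $E$, the index $\iota$ is \emph{valid} if all edges of $M_\iota$ are coloured, and their colours are distinct and lie outside $C_\iota$. A colour of $Q$ is \emph{free} in a valid index $\iota$ if it is not in $C_\iota\cup\psi(M_\iota)$. The \emph{share} of an edge $e$ is the proportion of the valid indices for which $e\in M_\iota$.
\end{defn}

\begin{lem}\label{lem:share}
For every $\eta'>0$ there are constants $\zeta,L>0$ with the following property. Suppose that $\psi$ is a tame colouring of at least half of $E$, and that some system has at least $\Phi e^{-2\zeta n}$ indices valid for $\psi$. Then a uniformly random coloured edge has share in $[\log^{-3}n,\ L/\log n]$ with probability at least $1-\eta'$.
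\end{lem}

\begin{proof}
The shares sum to at most $t$, and $|E|=\Theta(n\log n)$. So for large $L$, at most $\eta'|E|/4$ edges have share above $L/\log n$.

Let $S$ be the set of edges of $E$ with share below $\log^{-3}n$. The average of $|M_\iota\cap S|$ over the valid indices is at most $n/\log^2n\le\ell/2$. Thus at least half of the valid indices have $|M_\iota\cap S|\le\ell$. By \eqref{eq:small} and the definition of a system, these give at least $\Phi e^{-2\zeta n-o(n)}$ different sets $M_\iota\setminus S$. Each such set is a rainbow fragment with at least $t-4\ell$ edges that avoids $S$. Lemma~\ref{lem:upper} now gives $|S|\le3\zeta n\log n$, which is at most $\eta'|E|/4$ if $\zeta$ is small.
\end{proof}

For a system and the random colouring $\chi$, let $W_c$ be the number of valid indices in which $c$ is free. The proof of the next lemma erases one colour class $c_0$, and then $O(\log n)$ random edges. Read forwards, the experiment shows that the randomly erased edges are useful, in the sense that each lies in many valid indices. Read backwards, they are interchangeable with the edges of colour $c_0$, so some edge of colour $c_0$ should be able to take over from them.

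\begin{lem}\label{lem:free}
For every $\eta>0$ there is $\zeta>0$ such that, for every fixed system, the following holds with probability at least $1-n^{-10}$. If $\chi$ is tame and $c_0\in Q$ satisfies $W_{c_0}\ge\Phi e^{-\zeta n}$, then
\[
W_c\ge W_{c_0}/\log^5n\qquad\text{for all but at most $\eta|Q|$ colours $c\in Q$.}
\]
\end{lem}

\begin{proof}
Put $\lambda=\eta\mu/4$. Choose a constant integer $K$ with $\lambda\mu\log(K/2)\ge52$, put $\eta'=\lambda/(4K+4)$, and take $\zeta$ and $L$ from Lemma~\ref{lem:share}. Let $h=Kb$ and $x_i=b/(b+i)$ for $1\le i\le h$, so that $1/(K+1)\le x_i\le1$.

Fix $c_0\in Q$ and $z>0$, and let $D=D(\chi)=\{c\in Q:W_c<z\}$. Let $\cB$ be the event that
\[
\text{$\chi$ is tame,}\qquad W_{c_0}\ge\max\{\Phi e^{-\zeta n},\ z\log^4n\},\qquad |D|\ge\eta|Q|.
\]
We shall prove that $\pr(\cB)\le n^{-13}$. This suffices, by a union bound over $c_0$ and the $O(n\log n)$ powers of two $z$ between $1$ and $|I|\le2^{|E|}e^n$. Indeed, if the conclusion of the lemma fails for $c_0$, then $\cB$ holds for the power of two with $z\le W_{c_0}/\log^4n<2z$.

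Let $I_0=\{\iota\in I:c_0\notin C_\iota\}$, and let $k\ge b$ be the prescribed size of the class of $c_0$. Obtain $\psi_0$ from $\chi$ by uncolouring the $k$ edges of colour $c_0$. Exactly $W_{c_0}$ indices of $I_0$ are valid for $\psi_0$. For $i=1,\ldots,h$, choose a uniformly random edge $a_i$ among those coloured by $\psi_{i-1}$, let $c_i$ be its colour, and uncolour it to obtain $\psi_i$.

For an edge $e$ not coloured by $\psi_i$, let $w_i(e)$ be the number of $\iota\in I_0$ with $e\in M_\iota$ that are valid once $\psi_i$ is extended by giving $e$ the colour $c_i$. Let $Y_i$ be the indicator of the event that at least $k$ of the $k+i$ uncoloured edges of $\psi_i$ satisfy $w_i(e)<z$. Define
\[
\Pi=\prod_{i=1}^h\ind\{w_i(a_i)\ge z\}\,(1+x_iY_i).
\]
We estimate $\ex\Pi$ in two ways.

\smallskip\noindent\emph{Backwards.}
The tuple $(\chi,a_1,\ldots,a_h)$ is uniform over its possible values. Given $\psi_h$ and $c_1,\ldots,c_h$, every sequence $a_1,\ldots,a_h$ of distinct uncoloured edges of $\psi_h$ comes from exactly one such tuple, since the remaining $k$ uncoloured edges must have colour $c_0$. So this sequence is conditionally uniform.

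Reveal $\psi_h$ and $c_1,\ldots,c_h$, and then $a_h,a_{h-1},\ldots,a_1$ in turn. Just before $a_i$ is revealed, we know $\psi_i$, the function $w_i$ and $Y_i$, and $a_i$ is uniform among the $k+i$ uncoloured edges of $\psi_i$. If $Y_i=1$, then $w_i(a_i)\ge z$ has conditional probability at most $i/(k+i)\le1-x_i$. So in all cases the $i$th factor of $\Pi$ has conditional expectation at most $1$. Therefore
\begin{equation}\label{eq:back}
\ex\Pi\le1 .
\end{equation}

\noindent\emph{Forwards.}
Fix $\chi\in\cB$, and reveal $a_1,\ldots,a_h$ in turn. We first check that
\begin{equation}\label{eq:DY}
c_i\in D\quad\text{implies}\quad Y_i=1 .
\end{equation}
Let $e$ be one of the $k$ edges with $\chi(e)=c_0$, and let $\iota$ be counted by $w_i(e)$. Neither $c_0$ nor $c_i$ lies in $C_\iota$ or appears on $M_\iota\setminus\{e\}$. Hence $\iota$ is valid for $\chi$, and $c_i$ is free in it. Thus $w_i(e)\le W_{c_i}<z$ for each of these $k$ edges, which proves \eqref{eq:DY}.

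Let $G_i$ be the event that the share of $a_i$, for the colouring $\psi_{i-1}$ and the system indexed by $I_0$, lies in $[\log^{-3}n,L/\log n]$. Suppose that $G_1,\ldots,G_{i-1}$ hold. Then the number of indices of $I_0$ valid for $\psi_{i-1}$ is at least
\[
W_{c_0}(1-L/\log n)^{h}\ge W_{c_0}/\log n\ge\Phi e^{-2\zeta n},
\]
because $h=O(\log n)$. This has two consequences. First, if $G_i$ also holds, then $w_i(a_i)\ge W_{c_0}/\log^4n\ge z$. Second, Lemma~\ref{lem:share} applies, since tameness gives $k\le n=o(|E|)$. So $G_i$ has conditional probability at least $1-\eta'$.

As $c_0\notin D$ and every class has at least $b$ edges, the conditional probability that $c_i\in D$ is at least $(\eta|Q|b-h)/|E|\ge\lambda$. Consequently, whenever $G_1,\ldots,G_{i-1}$ hold,
\[
\ex\big[\ind_{G_i}(1+x_i\ind\{c_i\in D\})\ \big|\ \chi,a_1,\ldots,a_{i-1}\big]
\ge1+\lambda x_i-2\eta'\ge1+\frac{\lambda x_i}2\ge e^{\lambda x_i/4}.
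\]
By \eqref{eq:DY} and the first consequence above, $\Pi\ge\prod_i\ind_{G_i}(1+x_i\ind\{c_i\in D\})$. Also
\[
\sum_{i=1}^hx_i\ge b\log\frac{b+h+1}{b+1}\ge b\log(K/2).
\]
It follows that $\ex[\Pi\mid\chi]\ge\exp(\lambda b\log(K/2)/4)\ge n^{13}$ for every $\chi\in\cB$. Together with \eqref{eq:back}, this gives $\pr(\cB)\le n^{-13}$.
\end{proof}

\section{Building and repairing the targets}\label{sec:repair}

Fix a typical outcome of the first exposure, and with it $\rho$, $F$, $Q$ and $E$.

\subsection{An uncoloured template}

An edge is \emph{inner} if both its ends lie in $V_C$ for some large cell $C$, and \emph{outer} otherwise. A large cell $C$ is an \emph{anchor} for an edge $xy$ if every point of $V_C$ is within distance $r_0$ of both $x$ and $y$. To an inner edge we always assign its own cell as its anchor.

\begin{lem}\label{lem:template}
There is a target $P_0$ with $F\subseteq P_0\subseteq\sG(\rho)$ such that the following hold.
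\begin{enumerate}
\item[(a)] For each large cell $C$, there is a set $U_C\subseteq V_C$, with $|V_C\setminus U_C|=O(1)$ and no point covered by $F$, on which $P_0$ contains a perfect matching (if $\kappa=1$) or a spanning path (if $\kappa=2$).
\item[(b)] The outer edges of $P_0\setminus F$ can be assigned anchors so that each large cell $C$ is assigned at most $|V_C|/10$ of them.
\end{enumerate}
\end{lem}

\begin{proof}
For a non-ugly cell $D$, let $g(D)$ be $D$ itself if $D$ is good, and an adjacent good cell if $D$ is bad. Fix a spanning tree of the good cells under adjacency; it has bounded degree. Recall that any set of an even number of vertices of a tree is the set of odd-degree vertices of some subgraph of the tree. In this proof, call a point \emph{unused} if neither $F$ nor an earlier part of the construction covers it. All points of ugly cells are covered by $F$.

Suppose that $\kappa=1$. In each bad cell $D$ with an odd number of unused points, match one of them to an unused point of $g(D)$. Since $n$ is even, an even number of good cells now have an odd number of unused points. Take a subgraph of the tree in which exactly these cells have odd degree. For each edge $CC'$ of this subgraph, match an unused point of $C$ to an unused point of $C'$. Every cell now has an even number of unused points, and we match these within the cell.

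Suppose that $\kappa=2$. In each bad cell that has unused points, join them into one path, possibly a single point. These paths and the components of $F$ are the \emph{pieces}. Form a multigraph on the good cells as follows. For each piece, with ends in cells $D$ and $D'$, say, add an edge from $g(D)$ to $g(D')$; this may be a loop. Then add one or two copies of every tree edge, so that all degrees become even. The multigraph is connected and has bounded degree. Take an Euler tour of it.

For each visit of the tour to a good cell $C$, reserve two unused points of $C$, an entry and an exit. Join the entry to the exit by an edge, except at one visit to $C$, where we join them by a path through all the remaining unused points of $C$. When the tour follows a tree edge, join the exit to the next entry directly. When it follows the edge of a piece, join the exit to the corresponding end of the piece, and the other end of the piece to the next entry. The result is a Hamilton cycle.

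In both cases, each new edge joins points in equal or adjacent cells, so $P_0\subseteq\sG(\rho)$, and (a) holds by construction. For (b), an edge arising from a tree edge $CC'$ is assigned $C$. Any other outer edge of $P_0\setminus F$ either lies inside a bad cell $D$ that is not large, or joins a point of a bad cell $D$ to a point of $g(D)$, or joins a point of $U$ in a good cell $D$ to another point of $D$. We assign it $g(D)$. Only good cells are assigned outer edges, and each receives at most $(C_d/\eps)\eps^5\log n+O(1)$ of them. For small $\eps$ this is at most $|V_C|/10$, since a good cell has $|V_C|\ge\eps^3\log n-2$.
\end{proof}

Fix $P_0$, the sets $U_C$ and the anchors as functions of the first exposure.

\begin{defn}
For $0\le j\le\ell$, a \emph{frame of level $j$} is a pair $(P,J)$, where $P$ is a target with $F\subseteq P\subseteq\sG(\rho)$ and $J\subseteq P\setminus F$, such that:
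\begin{enumerate}
\item[(F1)] $|J|\le j$ and $|P\setminus E|\le3\ell-2j$;
\item[(F2)] every outer edge of $J$ belongs to $P_0$;
\item[(F3)] for each large cell $C$, the number of edges of $P\setminus F$ inside $V_C$ exceeds the number of outer edges of $J$ assigned to $C$ by at least $|V_C|/3$.
\end{enumerate}
The frame is \emph{valid} if $P\setminus J$ is rainbow. Let $Z_j$ be the number of valid frames of level $j$.
\end{defn}

The edges of $J$ are the ones still to be repaired. By (F2), each of them has an assigned anchor. Whether a pair is a frame does not depend on the unexposed colours. A valid frame of level $0$ is a rainbow target, so our aim is to prove that $Z_0>0$.

\begin{lem}\label{lem:start}
If the conclusion of Lemma~\ref{lem:lower} holds, then $Z_\ell\ge\Phi e^{-o(n)}$.
\end{lem}

\begin{proof}
Take a rainbow fragment with at least $t-2\ell/3$ edges. Delete its rare edges, its edges whose colours appear on $F$, and its edges with an end outside $\bigcup_CU_C$. If $\kappa=2$, also delete its edges that meet an end of one of the paths in Lemma~\ref{lem:template}(a). This deletes $O(n/\log n)$ edges, and leaves a set $M\subseteq E$ with $|M|\ge t-\ell$ such that $M\cup F$ is rainbow. By \eqref{eq:small}, at least $\Phi e^{-o(n)}$ different sets $M$ arise.

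Each $U_C$ is a clique. We can therefore replace the matching or path of $P_0$ on $U_C$ by one that contains the edges of $M$ in $U_C$, keeping the same ends in the case of a path. This gives a target $P\supseteq M\cup F$. Put $J=P\setminus(M\cup F)$. Then (F1) holds with $j=\ell$, and (F2) is clear. Also (F3) holds, because $|V_C|/2-O(1)-|V_C|/10\ge|V_C|/3$. So $(P,J)$ is a valid frame of level $\ell$, and it determines $M$.
\end{proof}

\subsection{Repairing one edge}

\begin{lem}\label{lem:repair}
There is a constant $\zeta>0$ such that the following holds with probability $1-o(1)$, uniformly over typical outcomes of the first exposure. If $\chi$ is tame, then for every $1\le j\le\ell$,
\[
Z_j\ge\Phi e^{-\zeta n/2}\qquad\text{implies}\qquad Z_{j-1}\ge\Big(\frac jn\Big)^3\frac{Z_j}{\log^{18}n}.
\]
\end{lem}

\begin{proof}
Choose a constant $0<\eta<1/2$ with $(2\eta)^{\eps^5/7}\le e^{-10}$, and take $\zeta$ from Lemma~\ref{lem:free}.

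\smallskip\noindent\emph{Types.}
A \emph{type} $\tau$ consists of a level $j\ge1$, an ordered pair $(x,y)$ such that $xy$ is an inner edge or an outer edge of $P_0\setminus F$, and, if $\kappa=2$, neighbours $x'$ of $x$ and $y'$ of $y$ in $\sG^+$. When $\kappa=1$, all references to $x'$ and $y'$ should be ignored. A frame $(P,J)$ of level $j$ \emph{has type $\tau$} if $|J|=j$, $xy\in J$, and, if $\kappa=2$, $x'xyy'$ is a subpath of $P$. There are $O(n\log^3n)$ types at each level. Let $Z_\tau$ be the number of valid frames of type $\tau$.

Fix a type $\tau$, and let $C$ be the anchor assigned to $xy$. Let $A$ be the set of points $v\in V_C\setminus\{x,y,x',y'\}$ for which both $xv$ and $yv$ are fresh edges. By (C2), $A$ contains all points of $V_C$ except for those in the blocks of $x$ and $y$ and $O(1)$ others. So $|V_C\setminus A|\le|V_C|/12+O(1)$. Let $N_\tau$ be the set of edges from $\{x,y\}$ to $A$. No frame of type $\tau$ uses an edge of $N_\tau$.

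\smallskip\noindent\emph{The switching.}
For $v,w\in A$, a frame $(P,J)$ of type $\tau$ \emph{contains} $(v,w)$ if $vw\in P\setminus F$ and the following holds. If $\kappa=2$, then $w$ follows $v$ when $P$ is traversed so that $y$ follows $x$. If $\kappa=1$, then $v$ precedes $w$ in a fixed order of the points. By (F3), each frame of type $\tau$ contains at least
\[
|V_C|/3-2|V_C\setminus A|\ge|V_C|/7\ge\eps^5(\log n)/7
\]
pairs. These pairs have distinct first entries and distinct second entries.

If $(P,J)$ contains $(v,w)$, put
\begin{equation}\label{eq:switch}
P'=(P\setminus\{xy,vw\})\cup\{xv,yw\},\qquad J'=J\setminus\{xy,vw\}.
\end{equation}
Then $P'$ is a target in $\sG(\rho)$ that contains $F$. We check that $(P',J')$ is a frame of level $j-1$. Conditions (F1) and (F2) are immediate. For (F3), if $xy$ is inner, then $V_C$ loses two edges and gains two. If $xy$ is outer, then $V_C$ loses one edge, and $J$ loses an outer edge assigned to $C$. No other large cell loses an edge. For fixed $\tau$ and $(v,w)$, the map \eqref{eq:switch} is at most two-to-one.

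\smallskip\noindent\emph{Systems.}
For $v,w\in A$, let $I_{vw}$ be the set of frames $\iota=(P,J)$ of type $\tau$ that contain $(v,w)$ and for which $P\setminus(J\cup\{vw\}\cup E)$ is rainbow. Let $C_\iota$ be the set of colours from $Q$ on this last edge set, and let
\[
M_\iota=(P\cap E)\setminus(J\cup\{vw\}).
\]
By (F1), $|P\setminus M_\iota|\le3\ell$. Since $J\subseteq P\setminus M_\iota$, it follows from \eqref{eq:small} that each set occurs as $M_\iota$ for at most $e^{O(\ell\log\log n)}$ indices. So this is a system. For $c\in Q$, let $I^c_{vw}$ be the system obtained by adding $c$ to every $C_\iota$.

These systems depend only on the first exposure and the colours of the fresh edges outside $N_\tau$, so they are independent of $\chi$. Over all types there are at most $n^{3+o(1)}$ of them. Hence a.a.s.\ the conclusion of Lemma~\ref{lem:free} holds for all of them.

An index $(P,J)\in I_{vw}$ is valid exactly when $P\setminus(J\cup\{vw\})$ is rainbow. We claim that it then has at least $\max\{j,2\}$ free colours. Let $\nu$ be the number of rare colours present in $\sG(\rho)$. By the definition of $\rho$, we have $|Q|+\nu\ge t$. The set $P\setminus(J\cup\{vw\})$ contains $F$, so it uses all these $\nu$ colours. It therefore uses at most $t-\nu-|J\cup\{vw\}|$ colours of $Q$. This leaves at least $|J\cup\{vw\}|\ge\max\{j,2\}$ free colours, as claimed.

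\smallskip\noindent\emph{Using the fresh edges.}
Call $\tau$ \emph{active} if $\chi$ is tame, $Z_\tau\ge\Phi e^{-2\zeta n/3}$, and the conclusion of Lemma~\ref{lem:free} holds for all the systems belonging to $\tau$. Expose the colours of all edges outside $N_\tau$. This determines whether $\tau$ is active. If it is, we show that with conditional probability at least $1-n^{-10}$,
\begin{equation}\label{eq:type}
Z_{j-1}\ge\Big(\frac jn\Big)^2\frac{Z_\tau}{\log^{14}n}.
\end{equation}

Call a pair $(v,w)$ \emph{heavy} if at least $Z_\tau/\log^3n$ valid frames of type $\tau$ contain it. There are at most $\log^2n$ pairs, so some valid frame of type $\tau$ contains only heavy pairs. Fix such a frame, and let $(v,w)$ be one of its pairs.

The system $I_{vw}$ has at least $Z_\tau/\log^3n$ valid indices, each with at least $j$ free colours. By averaging, some colour is free in at least a proportion $j/|Q|$ of them. By Lemma~\ref{lem:free}, all but $\eta|Q|$ colours $c$ are free in at least $(j/|Q|)Z_\tau/\log^8n$ valid indices. For each such $c$, the system $I_{vw}^c$ has at least that many valid indices, each with at least $\max\{j,2\}-1\ge j/2$ free colours. Averaging and applying Lemma~\ref{lem:free} again, all but $\eta|Q|$ colours $c'$ are free in at least
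\begin{equation}\label{eq:both}
\frac{j^2}{2|Q|^2}\cdot\frac{Z_\tau}{\log^{13}n}
\end{equation}
valid indices of $I^c_{vw}$. In particular, each such $c'$ differs from $c$. Both applications are legitimate, because all these counts are at least $Z_\tau n^{-3}\ge\Phi e^{-\zeta n}$.

The colours of $xv$ and $yw$ are still independent and uniform in $Q$. With probability at least $1-2\eta$, they form such a pair $(c,c')$. In that case the switching \eqref{eq:switch} sends each index counted in \eqref{eq:both} to a valid frame of level $j-1$, and \eqref{eq:type} follows. Different pairs $(v,w)$ of the fixed frame use different edges of $N_\tau$, so these trials are independent. They all fail with probability at most $(2\eta)^{\eps^5(\log n)/7}\le n^{-10}$.

\smallskip\noindent\emph{Conclusion.}
By a union bound, a.a.s.\ \eqref{eq:type} holds for every active type. Assume this, assume that the conclusion of Lemma~\ref{lem:free} holds for all the systems above, and let $\chi$ be tame and $Z_j\ge\Phi e^{-\zeta n/2}$.

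A frame of level $j$ with $|J|<j$ is also a frame of level $j-1$. So if at least half of the valid frames of level $j$ have $|J|<j$, then $Z_{j-1}\ge Z_j/2$. Otherwise at least $Z_j/2$ of them have $|J|=j$, and each of those has at least $j$ types. Some type of level $j$ then satisfies $Z_\tau\ge(j/n)Z_j/\log^4n$. This type is active, and \eqref{eq:type} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under the assumption \eqref{eq:q}]
A.a.s.\ the first exposure is typical, $\chi$ is tame, and the conclusions of Lemmas~\ref{lem:lower} and~\ref{lem:repair} hold. By Lemma~\ref{lem:start}, $Z_\ell\ge\Phi e^{-o(n)}$. The total loss permitted by Lemma~\ref{lem:repair} is
\[
\prod_{j=1}^{\ell}\frac{(j/n)^3}{\log^{18}n}\ge\Big(\frac{\ell}{en}\Big)^{3\ell}(\log n)^{-18\ell}=e^{-O(\ell\log\log n)}=e^{-o(n)}.
\]
By downward induction on $j$, the hypothesis $Z_j\ge\Phi e^{-\zeta n/2}$ therefore holds at every level, and $Z_0\ge\Phi e^{-o(n)}$. This is at least $(c\log n)^t$ for some constant $c>0$. In particular, $\sG(\rho)$ contains a rainbow target.
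\end{proof}

\section{Larger palettes}\label{sec:large}

The remaining values of $q$ follow by monotonicity. Conditioning on all but two colours, as we do here, was used by Fadnavis~\cite{Fad15} for proper colourings. A monotonicity statement for balanced random colourings appears in~\cite{BFP22}.

\begin{lem}\label{lem:mono}
Let $\mathcal H$ be a family of subsets of a finite set whose elements are coloured independently and uniformly from $[q]$. The probability that some member of $\mathcal H$ is rainbow is non-decreasing in $q$.
\end{lem}

\begin{proof}
For a probability vector $y=(y_1,\ldots,y_q)$, let $\varphi(y)$ be the same probability when the colours are drawn independently from $y$. We show that replacing $y_1$ and $y_2$ by their mean does not decrease $\varphi$.

Condition on the set $S$ of elements with colour $1$ or $2$, and on the colours outside $S$. Only members of $\mathcal H$ that are rainbow outside $S$ and have at most two elements in $S$ can be rainbow. If one of them has at most one element in $S$, success is certain. Otherwise their intersections with $S$ form a graph on $S$, and we fail exactly when every component of this graph is monochromatic. If the components have orders $k_1,k_2,\ldots$, this has probability $\prod_i(\alpha^{k_i}+(1-\alpha)^{k_i})$, where $\alpha=y_1/(y_1+y_2)$. By convexity, each factor is smallest at $\alpha=1/2$.

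The same holds for any two coordinates. Among the maximisers of $\varphi$, one that minimises $\sum_cy_c^2$ must therefore be uniform. The lemma follows, since the uniform distribution on fewer colours is one of the competing vectors.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $q_1=t+\lceil n^{0.6}\rceil$. With $q_1$ colours, (C1) and (C3) show that a.a.s.\ at most $n^{0.52}$ colours are missing from $\sG(r_0)$, and so $\rho=\rd\kappa$. By Section~\ref{sec:repair}, $\sG(\rd\kappa)$ a.a.s.\ contains a rainbow target.

Now condition on the points, and apply Lemma~\ref{lem:mono} to the family of targets in $\sG(\rd\kappa)$. It shows that the same conclusion holds for every $q\ge q_1$. When $\sG(\rd\kappa)$ contains a rainbow target, it carries at least $t$ colours, so $\rho=\rd\kappa$ and the required equality holds.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:HC} and~\ref{cor:PM}]
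By the coupon collector theorem, $q(\log q+x+o(1))$ edges show all $q$ colours with probability tending to $\exp(-e^{-x})$. By \eqref{eq:edges}, a.a.s.\ $|\sG(r_0)|\sim(2^{d-2}/d)\,n\log n$. So all colours a.a.s.\ appear in $\sG(r_0)$ if $q=n$ and $d\ge5$, or if $q=n/2$ and $d\ge3$. With (G1) and Theorem~\ref{thm:main}, this settles these cases.

Let $q=n$, $d\le4$ and $\theta nr^d=2\log n+2x$. Then a.a.s.\ $|\sG(r)|=n(\log n+x+o(1))$, so $\pr(\rc n\le r)\to\exp(-e^{-x})$. Moreover, $2\log n-\theta nr_1^d\to\infty$; for $d=4$ this difference is $2\log\log n-\omega$. Hence a.a.s.\ $\rd2\le r_1<\rc n$, and Corollary~\ref{cor:HC} follows.

Finally, let $q=n/2$, $d=p=2$ and $\pi nr^2=\log n+x$. Penrose~\cite{Pen97} proved that $\pr(\rd1\le r)\to\exp(-e^{-x})$. By \eqref{eq:edges}, a.a.s.\ $|\sG(r)|=q(\log q+x+\log2+o(1))$. So the conditional probability, given the points, that all colours appear in $\sG(r)$ converges in probability to $\exp(-e^{-x}/2)$. Multiplying the two limits gives Corollary~\ref{cor:PM}.
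\end{proof}

\section{Open questions}\label{sec:open}

Frieze and P\'erez-Gim\'enez~\cite{FP24} also conjectured that, for $q=n$ and conditionally on $\rc n\le\rd2$, the graph $\sG(\rd2)$ a.a.s.\ has a rainbow Hamilton cycle. Corollary~\ref{cor:HC} gives this for $d\ge5$. For $d\le4$ the conditioning event has probability $o(1)$, and our results do not apply. Their conjectures were posed for the torus as well as the cube. We have treated only the cube, and only $p>1$, since this is the setting of Lemma~\ref{lem:geom}.

The packing question of~\cite{BBPP17} is also natural with no spare colours. Let $q=n$ and fix $k\ge2$. Do $k$ edge-disjoint rainbow Hamilton cycles a.a.s.\ appear as soon as the minimum degree is at least $2k$ and every colour has appeared $k$ times?

\end{document}
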